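\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\title[The Deroin--Matheus examples in $\mathcal H(12)$ and $\mathcal H(18)$]
{Non-linear bi-algebraic curves and surfaces of Abelian differentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

\begin{quote}
{\normalfont\fontsize{8}{10}\selectfont {\bfseries Abstract.} Deroin and Matheus disproved a conjecture of Klingler and Lerer by exhibiting families of Abelian differentials of genera $7$ and $10$ which are bi-algebraic without being linear.

We give an elementary proof of their results. Bi-algebraicity comes from maps to one fixed elliptic curve, and non-linearity from the fact that a meromorphic function has as many zeroes as poles. \par}
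\end{quote}

\section{Introduction}

A stratum of Abelian differentials is an algebraic variety, but its most useful local coordinates, the periods, are transcendental. Klingler and Lerer \cite{KL} initiated the study of the subvarieties which are algebraic from both points of view.

We only need the projectivised stratum $\mathcal H(2g-2)$ of pairs $(C,[\omega])$, where $C$ has genus $g$ and the holomorphic form $\omega$ has a single zero. The integrals of $\omega$ along a basis of $H_1(C,\Z)$ define orbifold charts with values in $\mathbb P^{2g-1}$, the \emph{period charts} (see \cite[\S1.1]{KL}). A closed irreducible algebraic subvariety $W$ is \emph{bi-algebraic} if its local branches, read in these charts, have Zariski closures of dimension $\dim W$. It is \emph{linear} if these closures are moreover projective subspaces. Klingler and Lerer conjectured that the two notions coincide, and Deroin and Matheus \cite{DM} found the following counterexamples.

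\begin{theorem}[Deroin--Matheus]\label{t.1}
For $u\in\C\setminus\{0,\pm1\}$, let
\begin{equation}\label{e.1}
C_u:\ y^6=x(x-1)(x+1)(x-u),\qquad \omega_u=x^2dx/y^5.
\end{equation}
The points $(C_u,[\omega_u])$ form a non-linear bi-algebraic curve in $\mathcal H(12)$.
\end{theorem}

\begin{theorem}[Deroin--Matheus]\label{t.2}
For distinct $a,b,c\in\C\setminus\{0,1\}$, let
\begin{equation}\label{e.2}
C_{a,b,c}:\ y^6=x(x-1)(x-a)(x-b)(x-c),\qquad \omega_{a,b,c}=dx/y^5.
\end{equation}
When $(a,b,c)$ runs through a generic algebraic curve, resp.\ surface, of $\C^3$, the points $(C_{a,b,c},[\omega_{a,b,c}])$ form a non-linear bi-algebraic curve, resp.\ surface, in $\mathcal H(18)$.
\end{theorem}

\begin{remark}\label{r.generic}
The word ``generic'' is left undefined in \cite{DM}. We shall construct a Zariski open set $G\subset(\C^3)^4$ such that, for every irreducible curve or surface $Z\subset\C^3$:
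\begin{itemize}
\item[(i)] the conclusion of Theorem \ref{t.2} holds for $Z$ as soon as $Z^4$ meets $G$;
\item[(ii)] $A(Z)^4$ meets $G$ for all $A$ in a dense Zariski open subset of the affine group.
\end{itemize}
The condition in {\rm(i)} is Zariski open in $Z$. By {\rm(ii)}, it holds for the general member of any irreducible family of such $Z$ which is stable under the affine group, e.g., lines, planes, or complete intersections of given degrees.
\end{remark}

In \cite{DM}, bi-algebraicity is obtained by showing that an eigenspace of the cohomology has finite monodromy, and then quoting the algebraicity of periods with finite monodromy; this follows McMullen \cite[Thm.~8.3 \& 9.1]{McM}. Non-linearity is obtained by computing the Gauss--Manin connection and carrying out a separate calculation for each family. For the second family, \cite[Thm.~6.1]{McM} is given as an alternative.

The main simplification here is that a single comparison between the order of a zero and the order of a pole replaces all these calculations. We also prove the algebraicity of the periods directly, with no appeal to finiteness of monodromy or to regular singularities.

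The ingredients are classical. Lemma \ref{l.hol} is a case of the Chevalley--Weil formula, and it is the starting point of \cite{DM} as well. The link between algebraic hypergeometric functions and complex multiplication appears in Cohen--Wolfart \cite{CW} (compare also the description of arithmetic points in \cite{KL}). The use of countable $\mathrm{Aut}(\C)$-orbits is familiar from Belyi's theorem, cf.\ \cite{G}. Our count of zeroes and poles is a higher-order relative of the argument by which Deligne and Mostow \cite[\S3]{DMo} show that their period map is \'etale.

Section \ref{s.covers} sets up the two families. Sections \ref{s.alg} and \ref{s.count} contain the two main steps, and the theorems are deduced in Sections \ref{s.1} and \ref{s.2}.

\section{Eigenforms on the cyclic covers}\label{s.covers}

We treat both families at once. Write $t=u$ or $t=(a,b,c)$ for the parameter, $B$ for the set of its allowed values, and $y^6=P_t(x)$ for the equation of the compact Riemann surface $C_t$. Thus $n=\deg P_t$ is $4$ or $5$.

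Above a root $r$ of $P_t$, the function $y$ is a local coordinate and $x-r$ vanishes to order $6$. Above $\infty$, the functions $x$ and $y$ have poles of orders $3$ and $2$ if $n=4$, and of orders $6$ and $5$ if $n=5$. Hence $\omega_t$ is holomorphic and has a single zero $o$, of order
\begin{equation}\label{e.N}
N=6(n-2).
\end{equation}
This zero is $(0,0)$ if $n=4$, and the point at infinity if $n=5$.

As usual for Galois covers, the map from $B$ to moduli space is finite.\footnote{If $C_{t_i}$ converges in $\mathcal M_g$, then the deck transformations, being hyperbolic isometries, converge along a subsequence. So do the quotient spheres with their distinct branch points, of which the coordinates of $t_i$ are cross-ratios. The map is therefore proper, and it is finite because $B$ is affine.} So a closed irreducible subvariety $Z\subset B$ parametrises a closed irreducible subvariety $W_Z\subset\mathcal H(N)$ of the same dimension. In period charts, the parametrisation is $t\mapsto[p(t)]$, where
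\[
p(t)=\Big(\int_{\gamma_1}\omega_t,\dots,\int_{\gamma_{2g}}\omega_t\Big).
\]
Here the cycles $\gamma_j$ form a basis of $H_1(C_t,\Z)$ and avoid the ramification points, and their projections to the $x$-line are kept fixed when $t$ moves slightly. Thus $p$ is a multivalued holomorphic function on $B$.

Put $\zeta=e^{2\pi i/6}$ and $\sigma(x,y)=(x,\zeta y)$. The class of $\omega_t$ belongs to
\[
V_t=\ker(\sigma^*-\zeta)\subset H^1(C_t,\C).
\]

\begin{lemma}\label{l.hol}
Every class in $V_t$ is represented by a holomorphic form.
\end{lemma}

\begin{proof}
The antiholomorphic part of such a class is $\overline\alpha$, with $\alpha$ holomorphic and $\sigma^*\alpha=\zeta^{-1}\alpha$. Since $y\alpha$ is $\sigma$-invariant, $\alpha=R(x)\,dx/y$ for a rational function $R$. The form $dx/y$ vanishes only above the roots of $P_t$, to order $4<6$, so $R$ is a polynomial. But $dx/y$ has a double pole at each point above $\infty$. Hence $R=0$.
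\end{proof}

\section{Algebraic periods}\label{s.alg}

\begin{proposition}\label{p.alg}
Let $Z\subset B$ be a closed irreducible subvariety. On any small ball $U$ in its smooth locus, the components $p_j$ of $p$ are algebraic over the function field $\C(Z)$. In particular, $W_Z$ is bi-algebraic.
\end{proposition}

\begin{proof}
Let $E$ be the elliptic curve $Y^2=X^3+1$. The periods of $dX/Y$ form a hexagonal lattice $\Lambda=\Omega\,\Z[\zeta]$, with $\Omega\in\C^*$.

Fix $t\in B$, and let $K\subset\C$ be the countable field generated by its coordinates. Let $\mathcal F$ be the set of holomorphic forms on $C_t$ with periods in $\Lambda$. It is countable, because a holomorphic form is determined by its periods. By integration, its elements are exactly the pull-backs of $dX/Y$ under morphisms $C_t\to E\simeq\C/\Lambda$. As $C_t$, $E$ and $dX/Y$ are defined over $K$, the set $\mathcal F$ is stable under the group $\mathrm{Aut}(\C/K)$, which acts on the coefficients of rational expressions in $x$ and $y$.

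The space $V_t$ is cut out by linear equations over $\Q(\zeta)$, so it has a basis of classes with periods in $\Lambda$. By Lemma \ref{l.hol}, we can therefore write
\[
\omega_t=z_1\eta_1+\dots+z_m\eta_m,
\]
with $z_i\in\C$ and linearly independent $\eta_i\in\mathcal F$. Any $\tau\in\mathrm{Aut}(\C/K)$ fixes $\omega_t$, whence
\[
\omega_t=\tau(z_1)\,\eta_1^\tau+\dots+\tau(z_m)\,\eta_m^\tau.
\]
The forms $\eta_i^\tau\in\mathcal F$ are again linearly independent, so they determine the numbers $\tau(z_i)$. Thus each $z_i$ has a countable orbit. The numbers transcendental over $K$ form a single uncountable orbit, so each $z_i$ is algebraic over $K$. The same then holds for $p_j(t)/\Omega\in\sum_i z_i\Z[\zeta]$.

Now fix $j$. We have shown that for each $t\in U$ there is a polynomial $Q$ with rational coefficients such that $Q(t,\cdot)\neq0$ and $Q(t,p_j(t)/\Omega)=0$. Since $U$ is not a countable union of proper analytic subsets, one of these countably many equations holds on all of $U$. So $p_j$ is algebraic over $\C(Z)$. The Zariski closure of $[p](U)$ has therefore dimension at most $\dim Z=\dim W_Z$, and $W_Z$ is bi-algebraic.
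\end{proof}

\section{Derivatives of the periods: counting zeroes and poles}\label{s.count}

Let $u$ denote the first coordinate of $t$, so that $u=a$ in the second family.

\begin{proposition}\label{p.ind}
At every point of $B$, the vectors $p,\partial_up,\dots,\partial_u^{n-2}p$ are linearly independent.
\end{proposition}

\begin{proof}
The form $\omega_t$ depends on $u$ only through the factor $(x-u)^{-5/6}$. Differentiating under the integral sign, we see that $\partial_u^kp$ is a non-zero multiple of the period vector of $\omega_t/(x-u)^k$. A linear relation would thus give a non-zero form
\[
\eta=\Big(\lambda_0+\frac{\lambda_1}{x-u}+\dots+\frac{\lambda_{n-2}}{(x-u)^{n-2}}\Big)\,\omega_t
\]
whose integrals along all the $\gamma_j$ vanish. By \eqref{e.N}, $\eta$ vanishes to order at least $N$ at $o$, and its only possible pole is $q=(u,0)$, of order at most $N$.

As $H_1(C_t\setminus\{q\},\Z)=H_1(C_t,\Z)$, the primitive $f=\int_o\eta$ is a non-constant meromorphic function on $C_t$. Counted with multiplicity, it has at least $N+1$ zeroes and at most $N-1$ poles. This is absurd.
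\end{proof}

\section{Proof of Theorem \ref{t.1}}\label{s.1}

The curve $W_B$ is bi-algebraic by Proposition \ref{p.alg}. If it were linear, then $p$ would locally take its values in a vector space of dimension two, and so would $\partial_up$ and $\partial_u^2p$. This contradicts Proposition \ref{p.ind} with $n=4$. \qed

\section{Proof of Theorem \ref{t.2}}\label{s.2}

Proposition \ref{p.alg} gives bi-algebraicity for every irreducible $Z$ meeting $B$. Fix a small ball $U\subset B$, and a line $L$ parallel to the $a$-axis which meets $U$. By Proposition \ref{p.ind} with $n=5$, the values on $L\cap U$ of any branch of $p$ span a space of dimension at least four. So $L$ already gives a non-linear curve, and it only remains to turn this into the open condition of Remark \ref{r.generic}.

Being algebraic, $p$ has finitely many branches on $U$. We can thus choose a linear map $\ell:\C^{20}\to\C^4$ such that $\ell p(L\cap U)$ spans $\C^4$ for each of them. Set
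\[
D(t_1,\dots,t_4)=\prod\det\big(\ell p^{(1)}(t_1),\dots,\ell p^{(4)}(t_4)\big),
\]
the product being over all quadruples $(p^{(1)},\dots,p^{(4)})$ of branches, repetitions allowed. Analytic continuation permutes the factors, so $D$ is a single-valued algebraic function on $B^4$, that is, a rational function. Let $G=\{D\neq0\}\subset B^4$. Each factor can be made non-zero by choosing $t_1,\dots,t_4\in L\cap U$ one after the other. Since $(L\cap U)^4$ is connected, it follows that $L^4$ meets $G$.

(i) Suppose that the curve or surface $W_{Z\cap B}$ is linear. On a small open piece of $Z$, a branch of $p$ then takes its values in a vector space of dimension at most three. One factor of $D$ vanishes on all quadruples of points of this piece. As $Z$ is irreducible, $Z^4$ does not meet $G$.

(ii) Choose an affine map $A_0:\C^3\to L$ which is not constant on $Z$. Then $A_0(Z)$ is dense in $L$, so $(A_0t_1,\dots,A_0t_4)\in G$ for some $t_1,\dots,t_4\in Z$. The condition $(At_1,\dots,At_4)\in G$ thus defines a non-empty Zariski open subset of the vector space of affine maps $A:\C^3\to\C^3$, and hence a dense Zariski open subset of the affine group. \qed

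\begin{remark}
The proof of Theorem \ref{t.2} in \cite{DM} ends with the linear independence of $p,\partial_ap,\partial_bp,\partial_cp$. This too follows from the count in Section \ref{s.count}. A relation would give a non-zero form $\eta$ with vanishing periods, a zero of order at least $18$, and at most three poles, each of order at most $6$. Its residues vanish, because $\sigma$ fixes the poles and $\sigma^*\eta=\zeta\eta$. The primitive $\int_o\eta$ would then have at least $19$ zeroes and at most $15$ poles.
\end{remark}

\end{document}
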